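# A short proof of the Hamilton–Lazarev theorem using exponential Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamilton and Lazarev associate a Gaussian integral to a contractible commutative differential graded Frobenius algebra with an odd scalar product. They prove that it is a relative cocycle on the Lie superalgebra of Hamiltonians, and that its class does not depend on the gauge. We evaluate the integral on exponential Hamiltonians. The result is the trace of a single exponential in a commutative algebra, and the theorem follows from the Leibniz rule. The proof uses no Batalin–Vilkovisky calculus, operads or graphs. Taking Taylor coefficients gives the corresponding theorem for Kontsevich's graph cocycle.

## 1. Introduction

Kontsevich's "dual construction" [K] produces graph cochains from a contractible Frobenius algebra $A$ and a gauge $L\subset A$. Hamilton and Lazarev [HL] recast it as a cochain $S^L$ on the Lie superalgebra $\mathfrak g_{2n|m}$, defined by a Gaussian integral. Their main theorem says that $S^L$ is a cocycle relative to $\mathfrak{osp}_{2n|m}$ and that its class is independent of $L$ [HL, Proposition 6.16 and Theorem 6.17].

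### Previous proofs

Two routes to the theorem are known.

*The Batalin–Vilkovisky (BV) route* is that of [HL]; see also Qiu–Zabzine [QZ1, QZ2]. One constructs a Lie homomorphism into an odd Poisson algebra and proves that its image is divergence-free. One then identifies the Chevalley–Eilenberg differential with the BV Laplacian. The last steps are the BV Stokes theorem and differentiation along a family of Lagrangian subspaces. These last steps can be replaced by conjugation with the exponential of the propagator, as in Costello [C], but the earlier ones remain.

*The graph route* differentiates a Feynman amplitude one edge at a time, as in perturbative Chern–Simons theory [AS, K]. Chuang and Lazarev carried this out for general modular operads, proving the cocycle property in [CL1] and gauge independence in [CL2, Proposition 6.1]. To reach the theorem about $S^L$, one must also expand the integral into graphs and prove that Kontsevich's map from Lie algebra chains to graphs is a chain map.

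### What is new

The theorem is Hamilton and Lazarev's. The contribution here is its proof from the closed formula
$$
S^L(e^{u_1},\dots,e^{u_l})=\tau_l\,\exp\Big(\sum_{i<j}\{u_i,u_j\}\,P_{ij}\Big).\tag{1}
$$
Here the $u_i$ are linear Hamiltonians, $P$ is the propagator and $\tau_l$ is a trace.

Both known routes translate the Lie algebra complex into another theory and then argue there. In this proof, the translation is replaced by the identity $\{e^u,e^v\}=\{u,v\}e^{u+v}$. Invariance under $\mathfrak{osp}$ is visible in (1). After one contraction identity, the cocycle property and gauge independence each take one application of the Leibniz rule. The primitive for a change of gauge is explicit and is the same for all $n$ and $m$. Beyond linear algebra, the only input is the classical formula for the Gaussian expectation of an exponential.

Several ingredients have precedents. Polynomial symbols for cochains go back to Gelfand and Fuks; see [GKF]. Graphs are encoded by polynomials in skew variables in [QZ2]. Formula (1) has the shape of a free-field correlator of vertex operators, as does the cocycle in [FFS]. The principle that the differential of the propagator merges two vertices is shared with the graph route. To my knowledge, the proof below has not appeared before. Unlike [CL1, CL2], it is specific to commutative algebras, which is the setting of [HL].

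## 2. Definitions and statement

All spaces are real and $\mathbb Z/2$-graded, and the Koszul sign rule is in force. The words *commutative*, *symmetric*, *skew* and *alternating* have their graded meanings.

The *inverse* of an even nondegenerate bilinear form $\beta$ is the even tensor $\beta^{-1}=\sum C'\otimes C''$ satisfying $\sum\beta(x,C')C''=x$. It is skew if $\beta$ is. The inverse of a tensor product of forms is the tensor product of their inverses.

**The algebra.** Let $(A,d)$ be a finite-dimensional acyclic commutative differential graded algebra, not necessarily unital. Let $\langle\,,\rangle$ be an odd nondegenerate symmetric form on $A$ such that
$$
\langle ab,c\rangle=\langle a,bc\rangle,\qquad \langle da,b\rangle+(-1)^{|a|}\langle a,db\rangle=0 .
$$
The subspace $dA$ is isotropic. A *gauge* is an isotropic graded subspace $L$ with $A=L\oplus dA$. On $L$ we have the even skew form
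$$
\beta(x,y)=(-1)^{|x|}\langle x,dy\rangle=-\langle dx,y\rangle .
$$
It is nondegenerate: if $\langle dx,L\rangle=0$, then $dx=0$, so $x\in L\cap dA=0$. The *propagator* is $P=\beta^{-1}\in L\otimes L$.

To write the scalar product as a trace, adjoin a unit $1$ and an odd element $w$. Put
$$
J=A\oplus\mathbb Rw,\qquad B=\mathbb R1\oplus J,
$$
$$
a\cdot b=ab+\langle a,b\rangle w\quad(a,b\in A),\qquad w\cdot J=J\cdot w=0,\qquad d1=dw=0.
$$
By the axioms above, $B$ is a commutative differential graded algebra and $J$ is an ideal.

Let $\tau:B\to\mathbb R$ take the coefficient of $w$. For $a_1,\dots,a_k\in A$ with $k\ge2$,
$$
\tau(a_1\cdot\ldots\cdot a_k)=\langle a_1\cdots a_{k-1},a_k\rangle ,\tag{2}
$$
which is the vertex tensor of [HL]. Let $\tau_l:B^{\otimes l}\to\mathbb R$ take the coefficient of $w^{\otimes l}$. Since $dB\subset A$ and $w$ is odd,
$$
\tau_l\circ d=0,\qquad \tau_l\circ\rho=\operatorname{sgn}(\rho)\,\tau_l\quad\text{for every permutation }\rho.\tag{3}
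$$

**The Lie algebra.** Let $(V,\omega)$ be a space of dimension $2n|m$ with an even symplectic form. The Poisson bracket on $\operatorname{Sym}(V^*)$ is determined by $\{u,v\}=(u\otimes v)(\omega^{-1})$ for $u,v\in V^*$. Put
$$
\mathfrak g=\operatorname{Sym}^{\ge2}(V^*),\qquad \mathfrak{osp}=\operatorname{Sym}^2(V^*).
$$
The relative complex $C^\bullet(\mathfrak g,\mathfrak{osp})$ consists of the $\mathfrak{osp}$-invariant alternating multilinear forms on $\operatorname{Sym}^{\ge3}(V^*)$. On even arguments, the Chevalley–Eilenberg differential is
$$
(\delta c)(h_1,\dots,h_l)=\sum_{i<j}(-1)^{i+j-1}\,c(\{h_i,h_j\},h_1,\dots,\widehat{h_i},\dots,\widehat{h_j},\dots,h_l).\tag{4}
$$

**The integral.** Let $\phi$ be the variable point of $L\otimes V$. Let $E$ be the normalised Gaussian expectation on $L\otimes V$ with weight $\exp\big(-\tfrac12(\beta\otimes\omega)(\phi,\phi)\big)$. For indefinite forms it is defined by analytic continuation, as in [HL]. We use only the classical Gaussian formulas, obtained by completing the square:
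$$
E(\phi\otimes\phi)=(\beta\otimes\omega)^{-1},\qquad E(e^{\xi})=e^{E(\xi^2)/2}.\tag{5}
$$
Here $\xi$ is an even linear function of $\phi$ with coefficients in any commutative algebra, and the exponentials are formal series.

For $u\in V^*$, let $u(\phi)=(1\otimes u)\phi$. This is a linear function with values in $L\subset B$. Extending multiplicatively gives a $B$-valued polynomial $h(\phi)$ for every $h\in\operatorname{Sym}(V^*)$. Define
$$
S^L(h_1,\dots,h_l)=\tau_l\,E\big(h_1(\phi)\otimes\dots\otimes h_l(\phi)\big).
$$

This is the cochain of [HL]. Indeed, by (2), the function $\tau(h(\phi))$ is their $\Psi_A(h)$ restricted to $L\otimes V$, for $h\in\mathfrak g$. Hence
$$
S^L(h_1,\dots,h_l)=(-1)^{p}\,E\big(\Psi_A(h_1)\cdots\Psi_A(h_l)\big),
$$
with the Koszul sign $p=\sum_i(l-i)(|h_i|+1)$. Normalising signs that depend only on $l$ and on the total polynomial degree do not affect the theorem, because $\delta$ is homogeneous for both gradings.

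> **Theorem (Hamilton–Lazarev).** For every gauge $L$, the cochain $S^L$ is $\mathfrak{osp}$-invariant and is a cocycle in $C^\bullet(\mathfrak g,\mathfrak{osp})$. Its cohomology class does not depend on $L$.

## 3. Proof

### Step 1. Cochains from power series

Let $z=(z_{ij})$ be a generic skew $l\times l$ matrix with even entries. A map $\rho:\{1,\dots,l\}\to\{1,\dots,k\}$ sends it to the skew $k\times k$ matrix
$$
(\rho z)_{pq}=\sum_{\rho(i)=p,\ \rho(j)=q}z_{ij}.
$$
A *symbol* $\varphi$ consists of one real formal power series $\varphi(z)$ for each $l\ge0$, such that $\varphi(\rho z)=\operatorname{sgn}(\rho)\varphi(z)$ for all permutations $\rho$.

For $i<j$, let $\rho_{ij}$ send $i$ and $j$ to $1$, and send the other indices, in order, to $2,\dots,l-1$. Put
$$
(\delta\varphi)(z)=\sum_{i<j}(-1)^{i+j-1}z_{ij}\,\varphi(\rho_{ij}z).\tag{6}
$$
Write $\varphi\equiv\psi$ if two series have the same coefficient at every monomial in which each index $1,\dots,l$ occurs at least twice.

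Choose a homogeneous basis $y_a$ of $V^*$. Put $u_i=\sum_a y_a\lambda_{ia}$, where the $\lambda_{ia}$ are free graded-commuting parameters with $|\lambda_{ia}|=|y_a|$. Extend all multilinear maps linearly over these parameters. Each $u_i$ is even, so the matrix $(\{u_i,u_j\})$ is skew with even entries. The series $e^{u_i}$ is a generating series for all monomials in the $y_a$. Therefore a multilinear form on $\operatorname{Sym}(V^*)$ is determined by its value on $(e^{u_1},\dots,e^{u_l})$.

**Lemma 1.** *Every symbol $\varphi$ defines an $\mathfrak{osp}$-invariant cochain $c_\varphi$ on $\operatorname{Sym}(V^*)$ by*
$$
c_\varphi(e^{u_1},\dots,e^{u_l})=\varphi(z)\quad\text{at }z_{ij}=\{u_i,u_j\}.
$$
*We have $\delta c_\varphi=c_{\delta\varphi}$. If $\varphi\equiv0$, then $c_\varphi$ vanishes on $\mathfrak g$.*

*Proof.* Let $\pi_{ij}$ be the Poisson bivector, acting as a constant-coefficient differential operator on factors $i$ and $j$ of $\operatorname{Sym}(V^*)^{\otimes l}$. These operators commute with one another and with $\mathfrak{osp}$. Thus
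$$
c_\varphi(h_1,\dots,h_l)=\big(\varphi(\pi)(h_1\otimes\dots\otimes h_l)\big)(0)
$$
is invariant. The operator $\pi_{ij}$ multiplies $e^{u_1}\otimes\dots\otimes e^{u_l}$ by $\{u_i,u_j\}$. So $c_\varphi$ has the stated values, and it is alternating because $\varphi$ is a symbol.

Substituting $\{e^{u_i},e^{u_j}\}=\{u_i,u_j\}e^{u_i+u_j}$ into (4) gives (6).

If $\varphi\equiv0$, every term of $\varphi(\pi)$ differentiates some $h_i$ at most once. For $h_i\in\mathfrak g$, the result vanishes at the origin. ∎

### Step 2. The symbol of $S^L$

For $b\in B$, let $b_{(i)}\in B^{\otimes l}$ have $b$ in position $i$ and $1$ elsewhere. For a skew tensor $T=\sum T'\otimes T''\in A\otimes A$, put $T_{ij}=\sum T'_{(i)}T''_{(j)}$. Then $T_{ji}=-T_{ij}$. Define
$$
\hat T(z)=\tfrac12\sum_{i,j}z_{ij}T_{ij}=\sum_{i<j}z_{ij}T_{ij}\ \in\ B^{\otimes l}[[z]].
$$
We have $d\hat T=\widehat{dT}$. Call $f$ an *expression* if it is a formal power series in finitely many such $\hat T$, the same series being used for every $l$. Put
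$$
[f](z)=\tau_l f(z).
$$

A map $\rho$ of index sets induces an algebra homomorphism $B^{\otimes l}\to B^{\otimes k}$ by $b_{(i)}\mapsto b_{(\rho(i))}$. This homomorphism sends $\hat T(z)$ to $\hat T(\rho z)$. Hence every expression satisfies
$$
\rho\big(f(z)\big)=f(\rho z).\tag{7}
$$
By (3) and (7), $[f]$ is a symbol and $[df]=0$.

**Lemma 2.** *The cochain $S^L$ has symbol $[e^{\hat P}]$. That is, formula (1) holds.*

*Proof.* We have $e^{u_1}(\phi)\otimes\dots\otimes e^{u_l}(\phi)=e^\xi$, where $\xi=\sum_i u_i(\phi)_{(i)}$. The covariance in (5) is the tensor product of $P$ and $\omega^{-1}$. Applying the even maps $1\otimes u_i$ and $1\otimes u_j$ to its two factors gives
$$
E\big(u_i(\phi)\otimes u_j(\phi)\big)=\{u_i,u_j\}\,P .
$$
Thus $\frac12E(\xi^2)=\frac12\sum_{i,j}\{u_i,u_j\}P_{ij}$. Now use the second formula in (5) and apply $\tau_l$. ∎

### Step 3. The differential is multiplication by $d\hat P$

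Put $K=dP$. This is an odd skew tensor in $A\otimes A$.

**Lemma 3.** *For $a,b\in J$,*
$$
\tau_2\big(K\cdot(a\otimes b)\big)=\tau(a\cdot b).
$$
*In particular, $K$ does not depend on $L$.*

*Proof.* Write $K=\sum\big(dP'\otimes P''+(-1)^{|P'|}P'\otimes dP''\big)$. Both sides vanish if $a$ or $b$ is $w$. They also vanish if $a,b\in L$, because $L$ is isotropic. Both sides are symmetric in $a$ and $b$, because the flip negates both $K$ and $\tau_2$.

It therefore suffices to take $a=dx$ with $x\in L$ homogeneous, and $b\in A$. Since $dA$ is isotropic, only the terms $P'\otimes dP''$ contribute, and only when $|P'|=|P''|=|x|$. Their total sign is $(-1)^{|x|}(-1)^{(|x|+1)^2}=-1$. The left side is therefore
$$
-\sum\langle dx,P'\rangle\langle dP'',b\rangle=\sum\beta(x,P')\langle dP'',b\rangle=\langle dx,b\rangle .
$$
Finally, the identity determines $K\in A\otimes A$, because $\langle\,,\rangle$ is nondegenerate. ∎

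**Lemma 4.** *For every expression $f$, we have $\delta[f]\equiv[\hat Kf]$.*

*Proof.* Let $i<j$, and let $x\in B^{\otimes l}$ be a sum of tensors whose $i$-th and $j$-th factors lie in $J$. Then
$$
\tau_l(K_{ij}x)=(-1)^{i+j-1}\tau_{l-1}(\rho_{ij}x).\tag{8}
$$
For $(i,j)=(1,2)$, this is Lemma 3. The general case follows from (3), since the permutation moving $i,j$ to the front has sign $(-1)^{i+j-1}$.

Let $M$ be a monomial in which every index occurs at least twice. If $z_{ij}$ divides $M$, then $i$ and $j$ still occur in $M/z_{ij}$. Each variable $z_{pq}$ in $f$ comes with a factor $T_{pq}$, and $J$ is an ideal. So the coefficient of $M$ in $z_{ij}f$ is an element $x$ to which (8) applies. Using (7), we get
$$
z_{ij}\,\tau_l(K_{ij}f)\equiv(-1)^{i+j-1}z_{ij}\,[f](\rho_{ij}z).
$$
Sum over $i<j$. ∎

### Step 4. Conclusion

By Lemmas 1 and 2, $S^L$ is $\mathfrak{osp}$-invariant. It is a cocycle because
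$$
\delta[e^{\hat P}]\equiv[\hat Ke^{\hat P}]=[d\,e^{\hat P}]=0 .
$$

Let $L_0,L_1$ be two gauges, with propagators $P_0,P_1$. By Lemma 3, $d(P_1-P_0)=0$. Since $A\otimes A$ is acyclic, $P_1-P_0=dQ$ for some odd $Q$. Replacing $Q$ by its skew part, we may assume that $Q$ is skew. Consider the expression
$$
G=e^{\hat P_0}\,\hat Q\,\sum_{k\ge0}\frac{(d\hat Q)^k}{(k+1)!}.
$$
The Leibniz rule gives
$$
dG=\hat KG+e^{\hat P_0}\big(e^{d\hat Q}-1\big)=\hat KG+e^{\hat P_1}-e^{\hat P_0}.
$$
Since $[dG]=0$, Lemma 4 yields
$$
[e^{\hat P_0}]-[e^{\hat P_1}]=[\hat KG]\equiv\delta[G].
$$
By Lemma 1, $S^{L_0}-S^{L_1}=\delta c_{[G]}$ on $\mathfrak g$, and $c_{[G]}$ is $\mathfrak{osp}$-invariant. Restricting to $\operatorname{Sym}^{\ge3}(V^*)$ proves the theorem. ∎

## 4. The graph cocycle

The same identities give the graph form of the theorem and the comparison in [HL, Theorem 6.20]. Kontsevich's isomorphism theorem is not needed.

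The graph complex is spanned by graphs with numbered vertices of valence at least three and with directed edges. Reversing an edge or transposing two vertex numbers changes the sign. In particular, graphs with loops are zero. The differential is $\partial\Gamma=\sum_e\Gamma/e$. For an edge $e:i\to j$ with $i<j$,
$$
\Gamma/e=(-1)^{i+j-1}\rho_{ij}(\Gamma\setminus e).
$$
Kontsevich's cochain places $P$ on each edge and the tensor (2) at each vertex:
$$
F^L(\Gamma)=\tau_l\prod_{(i\to j)\in\Gamma}P_{ij}.
$$
His map $I$ sends a wedge of monomials to a sum over all pairings of their linear factors. Each pairing contributes the graph it defines, weighted by the product of the brackets of the paired factors.

> **Corollary.** $F^L$ is a graph cocycle, its class does not depend on $L$, and $S^L=F^L\circ I$.

*Proof.* Let $D_{ij}=\partial/\partial z_{ij}$ for $i<j$, and put $D_{ji}=-D_{ij}$ and $D_{ii}=0$. Let $D_\Gamma=\prod_{(i\to j)\in\Gamma}D_{ij}$. The chain rule gives
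$$
D_\Gamma(\varphi\circ\rho)=(D_{\rho\Gamma}\varphi)\circ\rho .\tag{9}
$$
Hence each symbol $\varphi$ defines a graph cochain $\gamma_\varphi(\Gamma)=(D_\Gamma\varphi)(0)$. This cochain is zero if $\varphi\equiv0$, and it is $F^L$ if $\varphi=[e^{\hat P}]$.

Apply $D_\Gamma$ to (6) and set $z=0$. In each surviving term, exactly one edge differentiates the prefactor $z_{ij}$. By (9), the remaining edges act on $\varphi$ as the edges of the contracted graph. Thus $\gamma_{\delta\varphi}=\gamma_\varphi\circ\partial$, and Step 4 gives
$$
F^L\circ\partial=0,\qquad F^{L_0}-F^{L_1}=\gamma_{[G]}\circ\partial .
$$

For the last assertion, evaluate $I$ on $u_1^{k_1}/k_1!\wedge\dots\wedge u_l^{k_l}/k_l!$, with all $k_i\ge3$. A pair within one group contributes $\{u_i,u_i\}=0$. Let $\Gamma_\nu$ be the graph with $\nu_{ij}$ edges $i\to j$ for each $i<j$. If its valences are $k_1,\dots,k_l$, it arises from exactly $\prod_i k_i!\big/\prod_{i<j}\nu_{ij}!$ pairings. So the value of $I$ is
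$$
\sum_\nu\ \prod_{i<j}\frac{\{u_i,u_j\}^{\nu_{ij}}}{\nu_{ij}!}\ \Gamma_\nu ,
$$
summed over the $\nu$ with these valences. Taylor's formula now gives $\gamma_\varphi\circ I=c_\varphi$. Take $\varphi=[e^{\hat P}]$. ∎

**Remark.** It matters that the proof allows non-unital $A$. If $A$ has a unit, write it as $d\theta$ with $\theta$ odd. Then $\theta^2=0$ and $a=d(\theta a)+\theta\,da$ for all $a\in A$. It follows that $L=\theta A$ is a gauge with $L\cdot L=0$ in $B$. For this gauge, $S^L$ vanishes in every positive degree.

## References

[AS] S. Axelrod and I. M. Singer, *Chern–Simons perturbation theory*, arXiv:hep-th/9110056.

[C] K. Costello, *Renormalisation and the Batalin–Vilkovisky formalism*, arXiv:0706.1533.

[CL1] J. Chuang and A. Lazarev, *Dual Feynman transform for modular operads*, arXiv:0704.2561.

[CL2] J. Chuang and A. Lazarev, *Feynman diagrams and minimal models for operadic algebras*, arXiv:0802.3507.

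[FFS] B. Feigin, G. Felder and B. Shoikhet, *Hochschild cohomology of the Weyl algebra and traces in deformation quantization*, Duke Math. J. 127 (2005).

[GKF] I. M. Gelfand, D. I. Kalinin and D. B. Fuks, *Cohomology of the Lie algebra of Hamiltonian formal vector fields*, Funct. Anal. Appl. 6 (1972), 193–196.

[HL] A. Hamilton and A. Lazarev, *Graph cohomology classes in the Batalin–Vilkovisky formalism*, arXiv:math/0701825. Statement numbers refer to the arXiv text.

[K] M. Kontsevich, *Feynman diagrams and low-dimensional topology*, First European Congress of Mathematics, Vol. II, Progr. Math. 120, Birkhäuser, 1994, 97–121.

[QZ1] J. Qiu and M. Zabzine, *Odd Chern–Simons theory, Lie algebra cohomology and characteristic classes*, arXiv:0912.1243.

[QZ2] J. Qiu and M. Zabzine, *Introduction to graded geometry, Batalin–Vilkovisky formalism and their applications*, arXiv:1105.2680.
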